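\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage{amssymb,cite}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[]{A short proof of the strong coupling asymptotics for $\delta$-interactions on surfaces with boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the Schr\"odinger operator in $L^2(\RR^3)$ with an attractive $\delta$-interaction of strength $\beta$
on a relatively compact orientable $C^4$ surface $S$ with a Lipschitz boundary. We give a short variational proof
that its $j$th eigenvalue satisfies
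\[
E_j(\beta)=-\frac{\beta^2}{4}+\mu_j^D+\cO\Big(\frac1\beta\Big)\;\text{ as }\;\beta\to+\infty,
\]
where $\mu^D_j$ is the $j$th Dirichlet eigenvalue of $-\Delta_S+K-M^2$, and $K$, $M$ are the Gauss and mean curvatures.
This contains the theorem of Dittrich, Exner, K\"uhn and Pankrashkin, in which the remainder is $o(1)$ for Lipschitz
boundaries and $\cO(\beta^{-1}\log\beta)$ for $C^2$ boundaries. The order $\beta^{-1}$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

An attractive $\delta$-interaction on a hypersurface binds a quantum particle to that hypersurface
while still allowing it to tunnel through the surrounding space. The operators describing this situation were
studied in general in~\cite{BEKS}; see \cite{AGHH} for their point-supported predecessors and \cite{Ex18} for a survey.
When the coupling constant $\beta$ is large, the motion becomes effectively lower-dimensional. Exner and Yoshitomi \cite{EY}
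proved for planar loops that each eigenvalue equals $-\beta^2/4$ plus an eigenvalue of a Schr\"odinger operator on the loop,
up to an error $\cO(\beta^{-1}\log\beta)$. The corresponding result for closed surfaces is in~\cite{Ex03}.

If the support has a boundary, the Dirichlet--Neumann bracketing used in those papers leaves the boundary condition
of the effective operator undetermined. That it is the Dirichlet one was shown by Exner and Pankrashkin \cite{EP} for arcs,
and by Dittrich, Exner, K\"uhn and Pankrashkin \cite{DEKP} for surfaces. The paper \cite{DEKP} contains two separate arguments.
Monotone convergence of non-densely defined forms gives the remainder $o(1)$ for a Lipschitz boundary.
Pointwise estimates of the eigenfunctions, written as single layer potentials, then give $\cO(\beta^{-1}\log\beta)$
for a $C^2$ boundary. We know of no other proof. Here we replace both arguments by one inequality between quadratic forms,
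which also yields a better remainder.

We now fix the setting, which is that of \cite{DEKP}. Let $\Sigma\subset\RR^3$ be an embedded $C^4$ surface with area measure $\sigma$,
and let $S\subset\Sigma$ be a non-empty orientable open subset whose closure in $\Sigma$ is compact. We assume that $\partial S$ is Lipschitz:
each of its points lies in a chart $(y_1,y_2)$ of $\Sigma$ in which $S$ is given by $y_2>g(y_1)$ with a Lipschitz function~$g$.
For $\beta>0$ let $H$ be the self-adjoint operator in $L^2(\RR^3)$ defined by the closed semibounded form
\[
h(u)=\int_{\RR^3}|\nabla u|^2dx-\beta\int_S|u|^2d\sigma,\qquad u\in H^1(\RR^3).
\]
Its essential spectrum is $[0,\infty)$, see \cite{BEKS}. By the min-max principle, the number
\begin{equation}\label{minmax}
E_j(\beta):=\inf_{\substack{X\subset H^1(\RR^3)\\ \dim X=j}}\ \max_{u\in X\setminus\{0\}}\frac{h(u)}{\|u\|^2}
\end{equation}
is therefore the $j$th eigenvalue of $H$, counted with multiplicity, whenever it is negative.

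Put $V:=K-M^2$, where $K$ and $M$ are the Gauss and mean curvatures of $\Sigma$. For a relatively compact open set $\Omega\subset\Sigma$
let $\mu_j(\Omega)$ be the $j$th Dirichlet eigenvalue of $-\Delta_\Sigma+V$ on $\Omega$, that is, the $j$th eigenvalue of the form
\[
\ell(f)=\int\big(|\nabla f|^2+V|f|^2\big)\,d\sigma,\qquad f\in H^1_0(\Omega),
\]
in $L^2(\Omega)$. We write $\mu_j^D:=\mu_j(S)$. Our result is the following.

\begin{theorem}\label{thmain}
Under the above assumptions, for every fixed $j\in\NN$,
\[
E_j(\beta)=-\frac{\beta^2}{4}+\mu^D_j+\cO\Big(\frac1\beta\Big)\;\text{ as }\;\beta\to+\infty.
\]
In particular, $H$ has at least $j$ negative eigenvalues for large $\beta$.
\end{theorem}

This implies both assertions of \cite[Theorem~1.1]{DEKP}. Remark~\ref{rem-sharp} shows that the remainder cannot be improved in general.

The difficulty lies in the lower bound. On a normal line to $\Sigma$ that misses $S$ there is no interaction, so the lowest transverse
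energy is about $0$ instead of $-\beta^2/4$. Cutting a function off within a distance $C/\beta$ from $\partial S$
costs an energy of order $\beta^2/C^2$, and this cost arises only on such lines. For a suitable fixed $C$ it is absorbed by the surplus $\beta^2/4$.
One can thus impose the Dirichlet condition on a slightly larger surface without knowing anything about the eigenfunctions of $H$.

The individual tools are not new. The comparison with an enlarged support is taken from \cite{EP,DEKP}, and the energy surplus outside $S$
was already exploited, together with a projection on the lowest transverse mode, in the qualitative argument of \cite[Section~3]{DEKP}.
Such a projection is also used for Robin Laplacians in \cite{PP}, where a logarithm is removed from the remainder as well.
The cut-off is made with the IMS formula \cite[Section~3.1]{CFKS}, which has been applied to $\delta$-interactions in, e.g.,~\cite{BKP}.
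Lemma~\ref{lem-enl} is a domain stability estimate of a known type, proved by local shifts in the spirit of \cite{BD,BL}, and
Lemma~\ref{lem-tube} is the usual computation for curved layers \cite{DEK,Ex03}. We prove all of the lemmas in full.
Section~\ref{s: prep} contains these preparations and the upper bound, and Section~\ref{s: lower} contains the lower bound.

\section{Preparatory steps}\label{s: prep}

All forms in question are real, so we work with real-valued functions. The symbol $\|\cdot\|$ denotes the $L^2$ norm on the set
where the function is defined, and functions in $H^1_0$ are extended by zero.

\subsection{Enlarging the surface}

Let $\dist$ be the geodesic distance on $\Sigma$, and set
\[
\rho(s):=\dist(s,S),\qquad S_\varepsilon:=\{s\in\Sigma:\ \rho(s)<\varepsilon\}.
\]
For small $\varepsilon>0$ the set $S_\varepsilon$ is relatively compact in $\Sigma$. The regularity of $\partial S$ is used only in the next lemma.

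\begin{lemma}\label{lem-enl}
For small $\varepsilon>0$ the surface $S_\varepsilon$ is orientable, and for each fixed $j$ one has
$\mu_j^D-\cO(\varepsilon)\le\mu_j(S_\varepsilon)\le\mu_j^D$.
\end{lemma}

\begin{proof}
We construct a diffeomorphism close to the identity which maps $S_\varepsilon$ into $S$.
Choose charts $D_1,\dots,D_N$ in which $S\cap D_i=\{G_i<0\}$, where $G_i(y)=g_i(y_1)-y_2$ with $g_i$ Lipschitz, and
smooth functions $\eta_i\ge0$ compactly supported in $D_i$ such that the interiors $D_i'$ of the sets $\{\eta_i=1\}$ cover $\partial S$.
Let $\lambda>0$ be a Lipschitz constant for every $G_i$ on $\supp\eta_i$. For small $\varepsilon$ the map
\[
\Phi_i(y):=\big(y_1,\,y_2+2\lambda\varepsilon\,\eta_i(y)\big),
\]
extended by the identity outside $D_i$, is a diffeomorphism of $\Sigma$. It does not increase $G_i$, so $\Phi_i(S)\subset S$.
The compositions $\Psi_i:=\Phi_i\circ\dots\circ\Phi_1$, $\Psi_0:=\mathrm{id}$, move points by $\cO(\varepsilon)$
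and multiply the lengths of tangent vectors, hence also distances, by $1+\cO(\varepsilon)$.

We claim that $\Psi_N(S_\varepsilon)\subset S$. Let $s\in S_\varepsilon\setminus S$, and pick $s^*\in\partial S$ with $\dist(s,s^*)<\varepsilon$.
By compactness of $\partial S$, some $D_i'$ contains a ball around $s^*$ whose radius is independent of $s^*$ and $\varepsilon$.
For small $\varepsilon$ the points $y:=\Psi_{i-1}(s)$ and $y^*:=\Psi_{i-1}(s^*)$ lie in this ball, and $\dist(y,y^*)<2\varepsilon$.
Since $y^*\in\overline S$, we have $G_i(y^*)\le0$, and so
\[
G_i\big(\Phi_i(y)\big)=G_i(y)-2\lambda\varepsilon<G_i(y^*)\le0 .
\]
Thus $\Psi_i(s)\in S$, and the remaining maps keep this point in $S$. The claim follows, and with it the orientability of $S_\varepsilon$.

The inclusion $S\subset S_\varepsilon$ gives $\mu_j(S_\varepsilon)\le\mu_j^D$. Let $f$ be a normalized linear combination
of the first $j$ Dirichlet eigenfunctions on $S_\varepsilon$. Then $\ell(f)\le\mu_j(S_\varepsilon)\le\mu_j^D$, whence $\|f\|_{H^1}=\cO(1)$.
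The function $\tilde f:=f\circ\Psi_N^{-1}$ belongs to $H^1_0(S)$. As $V$ is $C^1$, a change of variables gives
$\|\tilde f\|^2=1+\cO(\varepsilon)$ and $\ell(\tilde f)=\ell(f)+\cO(\varepsilon)$, uniformly in $f$.
By the min-max principle, $\mu_j^D\le\mu_j(S_\varepsilon)+\cO(\varepsilon)$.
\end{proof}

\subsection{Analysis in a tubular neighborhood}

Fix $S_*:=S_{\varepsilon_0}$ with $\varepsilon_0$ so small that $S_{2\varepsilon_0}$ is relatively compact and orientable.
Let $\nu$ be a unit normal field on $S_{2\varepsilon_0}$, and let $W:=d\nu$ be the shape operator, with eigenvalues $k_1,k_2$.
Choose $a_0>0$ such that $a_0|k_i|\le1/2$ on $S_*$ and $F(s,t):=s+t\nu(s)$ is a diffeomorphism of $S_*\times(-a_0,a_0)$ onto its image.
In these coordinates
\begin{equation}\label{coord}
\begin{gathered}
dx=J\,d\sigma\,dt,\qquad J=\det(1+tW)=1+2Mt+Kt^2,\\
|\nabla w|^2\circ F=|\partial_t(w\circ F)|^2+\big|(1+tW)^{-1}\nabla_s(w\circ F)\big|^2 .
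\end{gathered}
\end{equation}
To each $w\in H^1(\RR^3)$ compactly supported in the image of $F$ we associate the function
\begin{equation}\label{wv}
v:=\sqrt J\,(w\circ F)\in H^1(S_*\times\RR),
\end{equation}
extended by zero, and we write $v_t:=v(\cdot,t)$. Then $\|v\|=\|w\|$, and $v_0=w$ on $S$.

\begin{lemma}\label{lem-tube}
There is a constant $A>0$ such that, for all these $w$,
\[
\bigg|\,\|\nabla w\|^2-\|\partial_tv\|^2-\int_\RR\ell(v_t)\,dt\,\bigg|\le A\int_\RR|t|\,\|v_t\|^2_{H^1}\,dt .
\]
\end{lemma}

\begin{proof}
With $p:=\frac12\log J$, formulas \eqref{coord} give
\[
\|\nabla w\|^2=\iint\Big((\partial_tv-v\,\partial_tp)^2+\big|(1+tW)^{-1}(\nabla_sv-v\nabla_sp)\big|^2\Big)\,d\sigma\,dt .
\]
Since $\nabla_sp=\cO(|t|)$, the second summand equals $|\nabla_sv|^2+\cO(|t|)\big(|\nabla_sv|^2+v^2\big)$.
An integration by parts in $t$ turns the first one into $(\partial_tv)^2+\big((\partial_tp)^2+\partial_t^2p\big)v^2$.
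At $t=0$ we have $\partial_tp=M$ and $\partial^2_tp=K-2M^2$, so the coefficient of $v^2$ is $V+\cO(|t|)$.
\end{proof}

We now fix two constants, both independent of $\beta$. First choose $a\in(0,a_0)$ with $(A+1)a\le1/2$,
and then $\gamma>0$ with $V+\gamma\ge16a^{-3}$ on $S_*$. The shifted form $q(f):=\ell(f)+\gamma\|f\|^2$ satisfies
\begin{equation}\label{qpos}
q(f)\ge\|\nabla f\|^2+16a^{-3}\|f\|^2\ge\|f\|^2_{H^1},
\end{equation}
and Lemma~\ref{lem-tube} implies
\begin{equation}\label{tube}
\bigg|\,h(w)+\gamma\|w\|^2-\Big(\|\partial_tv\|^2-\beta\int_Sv_0^2\,d\sigma\Big)-\int_\RR q(v_t)\,dt\,\bigg|\le A\int_\RR|t|\,q(v_t)\,dt .
\end{equation}

\subsection{The transverse form}

For $\psi\in H^1(\RR)$ set $T(\psi):=\|\psi'\|^2-\beta\psi(0)^2$, and let
\[
\varphi(t):=\sqrt{\beta/2}\;e^{-\beta|t|/2},\qquad\text{so that}\quad\|\varphi\|=1,\quad\int_\RR|t|\,\varphi^2dt=\frac1\beta .
\]

\begin{lemma}\label{lem-1d}
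For all $\psi\in H^1(\RR)$ one has $T(\psi)\ge-\frac{\beta^2}4\langle\varphi,\psi\rangle^2$, with equality for $\psi=\varphi$.
\end{lemma}

\begin{proof}
Integration by parts shows that the associated bilinear form satisfies $T(\varphi,\psi)=-\frac{\beta^2}4\langle\varphi,\psi\rangle$.
Choose $c\in\RR$ such that $\psi-c\varphi$ vanishes at $0$. Then
\[
0\le T(\psi-c\varphi)=T(\psi)+\frac{\beta^2}4\big(2c\langle\varphi,\psi\rangle-c^2\big)\le T(\psi)+\frac{\beta^2}4\langle\varphi,\psi\rangle^2.\qedhere
\]
\end{proof}

\subsection{Product functions and the upper bound}

\begin{prop}\label{prop-up}
For each fixed $j$ one has $E_j(\beta)\le-\beta^2/4+\mu_j^D+\cO(\beta^{-1})$.
\end{prop}

\begin{proof}
Fix $\zeta\in C_c^\infty(-a,a)$ equal to $1$ near $0$, and put $\psi:=\zeta\varphi/\|\zeta\varphi\|$.
The norm $\|\psi-\varphi\|_{H^1}$ is exponentially small in $\beta$, so $T(\psi)=-\beta^2/4+\cO(\beta^{-1})$ and $\int|t|\,\psi^2dt=\cO(\beta^{-1})$.
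Let $f$ run through the span of the first $j$ Dirichlet eigenfunctions on $S$, and let $w$ correspond to $v(s,t)=f(s)\psi(t)$ by \eqref{wv}.
These $w$ form a $j$-dimensional space, $\|w\|=\|f\|$, and $q(f)\le(\mu^D_j+\gamma)\|f\|^2$. By \eqref{tube},
\begin{align*}
h(w)+\gamma\|w\|^2&\le T(\psi)\|f\|^2+\big(1+\cO(\beta^{-1})\big)q(f)\\
&\le\Big(-\frac{\beta^2}4+\mu_j^D+\gamma+\cO(\beta^{-1})\Big)\|w\|^2 ,
\end{align*}
and \eqref{minmax} gives the result.
\end{proof}

\section{Eigenvalue asymptotics with a sharp remainder}\label{s: lower}

Throughout this section $\beta$ is large and $\varepsilon:=13/\beta$; the number $13$ is chosen only to exceed $4\pi$.
The lower bound will follow from the next inequality.

\begin{prop}\label{prop-key}
There is a constant $C>0$ with the following property. For all large $\beta$ there exists a linear map
$H^1(\RR^3)\ni u\mapsto f\in H^1_0(S_\varepsilon)$ such that $\|f\|\le\|u\|$ and
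\begin{equation}\label{key}
h(u)+\Big(\frac{\beta^2}4+\gamma\Big)\|u\|^2\ge\Big(1-\frac C\beta\Big)q(f)+\frac{\beta^2}8\big(\|u\|^2-\|f\|^2\big).
\end{equation}
\end{prop}

We construct the map in Subsection~\ref{s: cut}, prove \eqref{key} in Subsection~\ref{s: form}, and deduce Theorem~\ref{thmain} in Subsection~\ref{s: end}.

\subsection{Cut-off and projection}\label{s: cut}

Define $\theta$ on the tube $F\big(S_*\times(-a,a)\big)$ by
\[
\theta\big(F(s,t)\big):=\min\Big\{\frac\pi2,\ \frac{\beta}{8}\,\rho(s)+\frac{2t^2}{a^2}\Big\},
\]
and put $\theta:=\pi/2$ on the rest of $\RR^3$. The inequality $\theta<\pi/2$ forces $\rho<4\pi/\beta$ and $|t|<a\sqrt\pi/2$.
Hence $\theta$ is Lipschitz on $\RR^3$, and $\cos\theta$ has compact support in $F\big(S_\varepsilon\times(-a,a)\big)$.
Moreover, $\theta=0$ on $S$. Since $\rho=0$ on $S$, $|\nabla\rho|\le1$ and $\|(1+tW)^{-1}\|\le2$, formula \eqref{coord} gives
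\begin{equation}\label{dtheta}
|\nabla\theta|^2\circ F\le\frac{\beta^2}{16}\,\mathbf 1_{S_*\setminus S}(s)+\frac{16}{a^3}\,|t|
\end{equation}
almost everywhere on $S_*\times(-a,a)$. In particular, $|\nabla\theta|^2\le\beta^2/8$ almost everywhere on $\RR^3$ for large $\beta$.

Given $u\in H^1(\RR^3)$, set $w:=u\cos\theta$ and $z:=u\sin\theta$. Let $v$ correspond to $w$ by \eqref{wv}, and define
\[
f(s):=\int_{-a}^a\varphi(t)\,v(s,t)\,dt .
\]
Then $f$ depends linearly on $u$, belongs to $H^1(S_*)$, and has compact support in $S_\varepsilon$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
f(s)^2\le\int_\RR v(s,t)^2dt\quad\text{for almost every }s,
\end{equation}
and so $\|f\|\le\|w\|\le\|u\|$.

\subsection{Lower bound for the quadratic form}\label{s: form}

Direct differentiation gives the IMS identities
\[
u^2=w^2+z^2,\qquad|\nabla u|^2=|\nabla w|^2+|\nabla z|^2-|\nabla\theta|^2(w^2+z^2).
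\]
Since $u=w$ on $S$, dropping the non-negative terms $\|\nabla z\|^2$ and $\gamma\|z\|^2$ yields
\[
h(u)+\gamma\|u\|^2\ge h(w)+\gamma\|w\|^2-\int_{\RR^3}|\nabla\theta|^2w^2dx-\frac{\beta^2}8\|z\|^2 .
\]
By \eqref{dtheta} and \eqref{qpos},
\[
\int_{\RR^3}|\nabla\theta|^2w^2dx\le\frac{\beta^2}{16}\int_{S_*\setminus S}\int_\RR v^2\,dt\,d\sigma+\int_{-a}^a|t|\,q(v_t)\,dt .
\]
We combine this with \eqref{tube} and drop the integral of $(\partial_tv)^2$ over $(S_*\setminus S)\times\RR$. The result is
\begin{equation}\label{split}
h(u)+\gamma\|u\|^2\ge I_1+I_2-\frac{\beta^2}8\|z\|^2,
\end{equation}
where
\begin{align*}
I_1&:=\int_{-a}^a\big(1-(A+1)|t|\big)\,q(v_t)\,dt,\\
I_2&:=\int_ST\big(v(s,\cdot)\big)\,d\sigma-\frac{\beta^2}{16}\int_{S_*\setminus S}\int_\RR v^2\,dt\,d\sigma .
\end{align*}

To estimate $I_1$, recall that $(A+1)a\le1/2$, and that $(1-x)^{-1}\le1+2x$ for $0\le x\le1/2$.
The triangle inequality for the norm $q^{1/2}$ and the Cauchy--Schwarz inequality give, with $C:=2(A+1)$,
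\[
q(f)\le\Big(\int_{-a}^a\varphi(t)\,q(v_t)^{1/2}dt\Big)^2\le I_1\int_{-a}^a\frac{\varphi(t)^2\,dt}{1-(A+1)|t|}\le\Big(1+\frac C\beta\Big)I_1 .
\]
Hence $I_1\ge(1-C/\beta)\,q(f)$.

To estimate $I_2$, note that by Lemma~\ref{lem-1d} and \eqref{cs}, for almost every $s\in S$,
\[
T\big(v(s,\cdot)\big)\ge-\frac{\beta^2}4f(s)^2\ge-\frac{\beta^2}8\Big(f(s)^2+\int_\RR v(s,t)^2dt\Big).
\]
For $s\notin S$ the last expression is also a lower bound for $-\frac{\beta^2}{16}\int v(s,t)^2dt$.
Integration over $S_*$ therefore gives $I_2\ge-\frac{\beta^2}8\big(\|f\|^2+\|w\|^2\big)$.

Inserting the two estimates into \eqref{split} and using $\|w\|^2+\|z\|^2=\|u\|^2$, we obtain
\[
h(u)+\gamma\|u\|^2\ge\Big(1-\frac C\beta\Big)q(f)-\frac{\beta^2}8\big(\|f\|^2+\|u\|^2\big),
\]
which is \eqref{key}. This proves Proposition~\ref{prop-key}.\hfill$\square$

\subsection{Comparison of eigenvalues}\label{s: end}

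Fix $j$ and put $m:=(1-C/\beta)\big(\mu_j(S_\varepsilon)+\gamma\big)$. By Lemma~\ref{lem-enl},
\[
m=\mu_j^D+\gamma+\cO(\beta^{-1}),
\]
so $m\le\beta^2/8$ for large $\beta$. Every $j$-dimensional subspace of $H^1(\RR^3)$ contains some $u\ne0$ whose image $f$
is orthogonal to the first $j-1$ Dirichlet eigenfunctions on $S_\varepsilon$, because this imposes only $j-1$ linear conditions.
For this $u$ we have $q(f)\ge\big(\mu_j(S_\varepsilon)+\gamma\big)\|f\|^2$, and Proposition~\ref{prop-key} gives
\[
h(u)+\Big(\frac{\beta^2}4+\gamma\Big)\|u\|^2\ge m\|f\|^2+m\big(\|u\|^2-\|f\|^2\big)=m\|u\|^2 .
\]
By \eqref{minmax},
\[
E_j(\beta)\ge-\frac{\beta^2}4-\gamma+m=-\frac{\beta^2}4+\mu_j^D+\cO(\beta^{-1}).
\]
Together with Proposition~\ref{prop-up}, this proves Theorem~\ref{thmain}.\hfill$\square$

\begin{remark}\label{rem-sharp}
The order of the remainder is attained when $S$ is the unit disc in the plane $\{x_3=0\}$.
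Let $f$ be the normalized first Dirichlet eigenfunction of the concentric disc of radius $1+\delta$, where $\delta=\kappa/\beta$ with a fixed $\kappa>0$.
Then $f=\cO(\delta)$ outside $S$, and the test function $f(x_1,x_2)\varphi(x_3)$ gives
\[
E_1(\beta)+\frac{\beta^2}4\le\frac{\mu_1^D}{(1+\delta)^2}+\frac{\beta^2}2\int_{\RR^2\setminus S}f^2\,d\sigma
\le\mu_1^D-\frac{2\mu_1^D\kappa-c\kappa^3}{\beta}+\cO(\beta^{-2}),
\]
with $c$ independent of $\kappa$ and $\beta$. For small $\kappa$ the numerator $2\mu_1^D\kappa-c\kappa^3$ is positive.
\end{remark}

\begin{remark}
The proof uses only $C^3$ smoothness of $\Sigma$, and it allows $\partial S=\emptyset$. It also applies to hypersurfaces in $\RR^n$, $n\ge2$.
In that case $J=\prod_i(1+tk_i)$, and the computation in Lemma~\ref{lem-tube} gives
$V=\frac14\big(\sum_ik_i\big)^2-\frac12\sum_ik_i^2$. For $n=2$ one recovers the eigenvalue expansions of \cite{EY,EP} with the remainder $\cO(\beta^{-1})$.
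\end{remark}

\end{document}
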